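# A short proof of the Kionke–Schesler embedding theorem for branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kionke and Schesler proved that every finitely generated residually finite group embeds in a finitely generated perfect branch group that inherits torsion, amenability, absence of free subgroups, and laws up to powers. We give a short elementary proof of the full theorem. One pigeonhole choice in a finite group at each level of the tree replaces both the Baire category argument and the amenability theorem of Juschenko, Nekrashevych and de la Salle used in the original proof.

## 1. Introduction

Let $\Gamma$ be a group of automorphisms of a spherically homogeneous rooted tree. Its *$n$-th rigid stabiliser* is generated by the elements supported below a single vertex of level $n$. The group is a *branch group* if it is transitive on every level and all its rigid stabilisers have finite index. A group *satisfies a law $w$ up to powers* if any finitely many of its elements have positive powers that generate a subgroup satisfying $w$.

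**Theorem** (Kionke–Schesler [KS, Theorem 1.1]). *Every finitely generated residually finite group $G$ embeds in a finitely generated perfect branch group $\Gamma$ such that:*

1. *if $G$ is torsion, so is $\Gamma$;*
2. *if $G$ is amenable, so is $\Gamma$;*
3. *if $G$ has no non-abelian free subgroup, neither has $\Gamma$;*
4. *if $G$ satisfies a law $w$ up to powers, so does $\Gamma$.*

### Previous work

The proof in [KS] builds a family of groups from two commuting directed subgroups and coset actions of growing alternating groups. It tracks a lexicographic length down the tree, counts the parameters for which this length fails to drop, and estimates Landau's function. Baire's theorem then gives a member of the family satisfying (1), (3) and (4). Part (2) is deduced from the amenability theorem of [JNS], which rests on recurrence of random walks.

Petschick [P2] gave a short construction of branch overgroups for groups that are residually finite perfect, and indicated an extension to residually finite groups. That paper does not address (1)–(4). Bishop and Schesler [BS] study embeddings in branch groups that preserve algorithmic properties. I know of no proof of the full theorem other than the one in [KS].

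### What is new

The contribution is the proof. We first embed $G$ in a perfect subgroup $B$ of $G\wr\operatorname{Alt}(m)$. The alphabets of the tree are finite quotients $A_n$ of $B$, acting regularly on themselves. In each $A_n$ we choose one letter $t_n$ far from all cyclic subgroups generated by short elements. This choice does two jobs.

* **Powers.** A suitable power of any element becomes a tuple of elements of $B$ at a level known in advance, about twice its word length. No length reduction or genericity argument is needed.
* **Amenability.** Each relation of the wreath product $B\wr B$ holds in the groups induced on sufficiently deep subtrees. This lets us write down almost invariant measures on $\Gamma$ directly.

For infinite $G$ we use only textbook facts. Finite $G$ is reduced to the infinite case exactly as in [KS], by taking the product with Grigorchuk's group. We do not treat the separate supplement in [KS] on profinite completions.

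Several ingredients are borrowed. The group $\Gamma$ is a spinal group [BGS] of the same shape as the one in [P2]. Lemma 3 is a variant of the commutator trick of Grigorchuk and Segal [S]. Multiplying sections along a cycle is the classical method of [G1], formalised in [P1], and the idea of keeping the active letters off a common cycle is present in [KS]. Spacing generators apart to approximate a wreath product appears, for example, in [BE]. Explicit Følner sets for other directed groups were found by Brieussel [Br].

### Notation

Groups act on the left, ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. In a direct power, $\iota_x(h)$ is the element with entry $h$ in coordinate $x$ and trivial entries elsewhere. We use freely that a group generated by perfect subgroups is perfect.

In Sections 2–5, the group $G$ is finitely generated, residually finite and **infinite**.

## 2. Choosing the alphabets

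For $m\ge5$, let $B$ be the kernel of the homomorphism
$$G^m\rtimes\operatorname{Alt}(m)\to G/G',\qquad (g_1,\dots,g_m)\sigma\mapsto g_1\cdots g_mG'.$$
Thus $B=K\rtimes\operatorname{Alt}(m)$, where $K=\{(g_1,\dots,g_m): g_1\cdots g_m\in G'\}$.

**Lemma 1.** *The group $B$ is finitely generated and perfect. For a suitable $m$ it contains a copy of $G$.*

*Proof.* Let $s$ range over a finite generating set of $G$. Let $H\le B$ be generated by $\operatorname{Alt}(m)$ and its conjugates by the elements $\iota_1(s)$. Then $H$ is finitely generated and perfect. We show that $H=B$.

If $\sigma\in\operatorname{Alt}(m)$ sends $1$ to $2$, then $H$ contains $[\iota_1(s),\sigma]=\iota_1(s)\iota_2(s)^{-1}$. By conjugation it contains $\iota_i(s)\iota_j(s)^{-1}$ for all $i\ne j$. For any $g,h\in G$, suitable products of these elements have the forms $(g,*,1,1,\dots,1)$ and $(h,1,*,1,\dots,1)$. Their commutator is $\iota_1([g,h])$, so $H\supseteq(G')^m$. Modulo $(G')^m$, the elements $\iota_i(s)\iota_j(s)^{-1}$ generate $K$. Hence $H=B$.

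Write $G/G'=\mathbb Z^r\times C$ with $C$ finite. Let $\phi_1,\dots,\phi_r\colon G\to\mathbb Z$ be the coordinate maps, and let $z_1,\dots,z_r\in G$ lift the standard basis of $\mathbb Z^r$. Put $e=5|C|$ and $m=e+r$. Since $g^e\equiv\prod_i z_i^{e\phi_i(g)}$ modulo $G'$, the injective homomorphism
$$g\mapsto\bigl(\underbrace{g,\dots,g}_{e},\ z_1^{-e\phi_1(g)},\dots,z_r^{-e\phi_r(g)}\bigr)$$
takes values in $K$. ∎

Fix this $m$ and a finite symmetric generating set $S\ni1$ of $B$. Write $|b|$ for the word length of $b\in B$.

**Lemma 2.** *For each $n\ge0$ there are a finite quotient $\pi_n\colon B\to A_n$ and an element $t_n\in A_n$ such that, with $E_n=\{\pi_n(b):|b|\le n\}$:*

* **(a)** *$\pi_n(b)\neq1$ whenever $0<|b|\le n$;*
* **(b)** *$t_n^2\ne1$;*
* **(c)** *$t_n\notin E_n\langle a\rangle E_n$ for every $a\in E_n$.*

*Proof.* Let $\beta$ be the number of elements of $B$ of length at most $n$. Since $G$ is infinite and residually finite, it has a finite quotient $\bar G$ of order $q>m!\,\beta^3$ in which all non-trivial $G$-coordinates of these elements survive. Let $\pi_n\colon B\to\bar G^m\rtimes\operatorname{Alt}(m)$ be the induced map, and let $A_n$ be its image. Then (a) holds.

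Every element of $A_n$ has order at most $m!\,q$. So (c) forbids at most $\beta^3m!\,q<q^2$ values of $t_n$. But $A_n$ contains the $q^2$ elements
$$(g,h,(gh)^{-1},1,\dots,1)\cdot(1\,2\,3),\qquad g,h\in\bar G,$$
and all of them satisfy (b). One of them therefore satisfies (c). ∎

## 3. The branch group

Let $T_n$ be the rooted tree of finite words $x_nx_{n+1}\cdots x_k$ with $x_i\in A_i$, including the empty word. We regard $A_n$ as a subgroup of $\operatorname{Aut}T_n$, acting by left multiplication on the first letter. We also regard the direct power $(\operatorname{Aut}T_{n+1})^{A_n}$ as a subgroup, with coordinate $x$ acting on the subtree below the letter $x$. Then ${}^a\iota_x(h)=\iota_{ax}(h)$ for $a\in A_n$.

For $b\in B$ define $d_n(b)\in\operatorname{Aut}T_n$ as follows. If the first non-identity letter of a word is $x_k=t_k$ and is followed by a letter $x_{k+1}$, replace $x_{k+1}$ by $\pi_{k+1}(b)x_{k+1}$. Fix all other words. The map $d_n$ is a homomorphism, and it is injective by (a). It satisfies
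$$d_n(b)=\iota_1\bigl(d_{n+1}(b)\bigr)\;\iota_{t_n}\bigl(\pi_{n+1}(b)\bigr).\tag{3.1}$$
Put
$$D_n=d_n(B),\qquad \Gamma_n=\langle A_n,D_n\rangle,\qquad \Gamma=\Gamma_0 .$$
Each $\Gamma_n$ is perfect, contains a copy of $G$, and is generated by the finite set $S_n=\pi_n(S)\cup d_n(S)$.

By (3.1), the conjugate ${}^aD_n$ is supported on the two coordinates $a$ and $at_n$. Hence
$$[{}^aD_n,D_n]=1\qquad\text{for all }a\in A_n\setminus\{1,t_n,t_n^{-1}\}.\tag{3.2}$$

**Lemma 3.** *For every $n$ we have $\Gamma_n=\Gamma_{n+1}^{A_n}\rtimes A_n$.*

*Proof.* The inclusion $\subseteq$ follows from (3.1). For the converse, write $t=t_n$. Since $|A_{n+1}|>3$, we can choose $b\in B$ with $a:=\pi_{n+1}(b)\notin\{1,t_{n+1}^{\pm1}\}$.

Let $c_1,c_2\in B$, and put $u_i=d_{n+1}(c_i)$ and $y_i={}^td_n(c_i)$. The element $d_n(b)$ is supported on $\{1,t\}$, with entry $a$ at $t$. The element $y_i$ is supported on $\{t,t^2\}$, with entry $u_i$ at $t$. By (b), these supports meet only in $t$. So $\Gamma_n$ contains
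$$\bigl[[d_n(b),y_1],y_2\bigr]=\iota_t\bigl([\,{}^au_1\cdot u_1^{-1},\,u_2]\bigr)=\iota_t\bigl([u_1^{-1},u_2]\bigr),$$
where the last equality holds because ${}^au_1$ commutes with $u_1$ and $u_2$, by (3.2).

As $D_{n+1}$ is perfect, $\Gamma_n$ contains $\iota_t(D_{n+1})$. Conjugating by $A_n$, it contains every $\iota_x(D_{n+1})$. By (3.1) it then contains $\iota_t(A_{n+1})$, and hence every $\iota_x(A_{n+1})$. ∎

Let $V_n=A_0\times\dots\times A_{n-1}$ be the $n$-th level of $T_0$. Iterating Lemma 3 gives
$$\Gamma=\Gamma_n^{V_n}\rtimes P_n,\tag{3.3}$$
where $P_n$ is the iterated wreath product of $A_{n-1},\dots,A_0$, acting on the first $n$ letters. The group $P_n$ is finite and transitive on $V_n$, and $\Gamma_n^{V_n}$ lies in the $n$-th rigid stabiliser. **Thus $\Gamma$ is a finitely generated perfect branch group containing $G$.**

For $\gamma\in\Gamma$ and $v\in V_n$, the *section* $\gamma|_v\in\Gamma_n$ is defined by $\gamma(v\omega)=\gamma(v)\,\gamma|_v(\omega)$ for $\omega\in T_n$. Sections obey the rule
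$$(\gamma\delta)|_v=\gamma|_{\delta(v)}\;\delta|_v.\tag{3.4}$$
On a level $n\geq1$, all sections of $\pi_0(s)$ are trivial. The sections of $d_0(s)$ are $d_n(s)$ at $1\cdots11$, $\pi_n(s)$ at $1\cdots1t_{n-1}$, and trivial elsewhere. Therefore:

> $(*)$ Each element of $S_0$ has at most two non-trivial sections on level $n$, and they lie in $S_n$.

## 4. Powers

Let $\ell_n$ be the word length on $\Gamma_n$ with respect to $S_n$.

**Lemma 4.** *Let $n\geq 1$ and $M=|P_n|\,|A_n|\,|A_{n+1}|$. If $\gamma\in\Gamma$ and $2\ell_0(\gamma)\le n$, then $\gamma^M\in D_{n+1}^{V_{n+1}}$.*

*Proof.* First let $h\in\Gamma_n$ with $\ell_n(h)\le n$. Take a shortest word for $h$ and move its letters from $\pi_n(S)$ to the right. This gives $h=fa$, where $a\in E_n$ and $f$ is a product of elements of the groups ${}^xD_n$ with $x\in E_n$. For $N=|A_n|$, it follows that
$$h^N=f\cdot{}^af\cdots{}^{a^{N-1}}\!f$$
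is a product of elements of the groups
$${}^xD_n\le\iota_x(D_{n+1})\,\iota_{xt_n}(A_{n+1}),\qquad x\in Y:=\langle a\rangle E_n .$$
The sets $Y$ and $Yt_n$ are disjoint, because $t_n\notin Y^{-1}Y=E_n\langle a\rangle E_n$ by (c). So each coordinate of $h^N$ lies in $D_{n+1}$ or in $A_{n+1}$. Consequently
$$h^{|A_n||A_{n+1}|}\in D_{n+1}^{A_n}.\tag{4.1}$$

Now consider $\gamma$. By (3.4) and $(*)$,
$$\sum_{v\in V_n}\ell_n(\gamma|_v)\le2\ell_0(\gamma)\le n.$$
Let $v\in V_n$, and let $k$ be the length of its $\gamma$-orbit. Then $h:=\gamma^k|_v=\gamma|_{\gamma^{k-1}(v)}\cdots\gamma|_v$ is a product of sections at distinct vertices, so $\ell_n(h)\le n$. The element $\gamma^{|P_n|}$ lies in $\Gamma_n^{V_n}$, and its coordinate at $v$ is $h^{|P_n|/k}$. Applying (4.1) in each coordinate proves the lemma. ∎

We have $D_{n+1}\cong B$, and the $m!$-th power of any element of $B$ lies in $K\le G^m$. Taking $n$ large in Lemma 4 therefore gives:

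> **(P)** For all $\gamma_1,\dots,\gamma_r\in\Gamma$ there is $L\ge1$ such that $\langle\gamma_1^L,\dots,\gamma_r^L\rangle$ embeds in a finite direct power of $G$.

## 5. Amenability

We use two standard facts. First, finite groups are amenable, and amenability passes to subgroups, extensions and directed unions. Second, Reiter's criterion: a group with finite generating set $\Sigma$ is amenable if and only if, for every $\varepsilon>0$, it carries a finitely supported probability measure $\mu$ with $\|s\mu-\mu\|\le\varepsilon$ for all $s\in\Sigma$. Here $\|\cdot\|$ is the $\ell^1$-norm.

**Lemma 5.** *If $G$ is amenable, so is $\Gamma$.*

*Proof.* The groups $B$ and $W=B\wr B=\bigl(\bigoplus_BB\bigr)\rtimes B$ are amenable. Let $\tilde B$ be a second copy of $B$, and let $F=B*\tilde B$, with generating set $\Sigma=S\cup\tilde S$. The standard presentation of a wreath product gives a surjection $\rho\colon F\to W$ whose kernel is normally generated by the subgroups $[{}^b\tilde B,\tilde B]$ with $1\ne b\in B$. Let $\rho_n\colon F\to\Gamma_n$ be $\pi_n$ on $B$ and $d_n$ on $\tilde B$, so that $\rho_n(\Sigma)=S_n$.

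If $0<|b|\le n$, then $\pi_n(b)\notin\{1,t_n^{\pm1}\}$ by (a) and (c). So $\rho_n$ kills $[{}^b\tilde B,\tilde B]$, by (3.2). Hence *each element of $\ker\rho$ lies in $\ker\rho_n$ for all large $n$.*

*From $W$ to $\Gamma_n$.* Fix $\varepsilon>0$. By lifting a measure from $W$, choose a finitely supported probability measure $\lambda$ on $F$ with $\|\rho_*(s\lambda-\lambda)\|\le\varepsilon$ for all $s\in\Sigma$. Fix $n\ge 1$ so large that, on the finite set $\Sigma\cdot\operatorname{supp}\lambda$, elements with the same image under $\rho$ have the same image under $\rho_n$. Merging points cannot increase an $\ell^1$-norm, so $\|(\rho_n)_*(s\lambda-\lambda)\|\le\varepsilon$. Thus the measure $\mu=(\rho_n)_*\lambda$ on $\Gamma_n$ satisfies
$$\|s\mu-\mu\|\le\varepsilon\qquad\text{for all }s\in S_n.\tag{5.1}$$

*From $\Gamma_n$ to $\Gamma$.* By (3.3), the formula
$$\nu(\gamma)=\frac1{|P_n|}\prod_{v\in V_n}\mu(\gamma|_v)$$
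defines a finitely supported probability measure on $\Gamma$. Left multiplication by $s\in S_0$ permutes the cosets $p\,\Gamma_n^{V_n}$, $p\in P_n$. By (3.4), on the coset of $p$ it multiplies the section at $v$ on the left by $s|_{p(v)}$. Changing one factor of the product measure at a time, we get
$$\|s\nu-\nu\|=\frac1{|P_n|}\sum_{p\in P_n}\Bigl\|\bigotimes_{v\in V_n}\bigl(s|_{p(v)}\,\mu\bigr)-\bigotimes_{v\in V_n}\mu\Bigr\|\le\sum_{v\in V_n}\bigl\|s|_v\,\mu-\mu\bigr\|\le2\varepsilon,$$
where the last step uses $(*)$ and (5.1). By Reiter's criterion, $\Gamma$ is amenable. ∎

## 6. Proof of the Theorem

If $G$ is finite, replace it by its direct product with Grigorchuk's group, which is infinite, finitely generated, residually finite, torsion and amenable [G1, G2]. The product is amenable and torsion. So it satisfies the hypotheses of all four parts, the last one for every law. We may therefore assume that $G$ is infinite, and take the group $\Gamma$ of Section 3.

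**(1)** A finite direct power of a torsion group is torsion, so this follows from (P) with $r=1$.

**(2)** This is Lemma 5.

**(3)** Suppose $\gamma_1,\gamma_2\in\Gamma$ freely generate a free group. Then so do $\gamma_1^L,\gamma_2^L$, and by (P) the free group $F_2$ embeds in some $G^k$. The kernels of the $k$ projections $F_2\to G$ have trivial intersection. But two non-trivial normal subgroups of $F_2$ never commute, so they always intersect non-trivially. Hence one of the kernels is trivial, and $F_2$ embeds in $G$.

**(4)** Given $\gamma_1,\dots,\gamma_r\in\Gamma$, use (P) to regard $\gamma_1^L,\dots,\gamma_r^L$ as elements of some $G^k$. In each coordinate, choose positive exponents for which the corresponding powers of the $r$ entries generate a group satisfying $w$. Let $N$ be the product of all these exponents. Every coordinate projection of $\langle\gamma_1^{LN},\dots,\gamma_r^{LN}\rangle$ satisfies $w$, so this group satisfies $w$. ∎
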